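\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CPS}{\m{CPS}}
\newcommand{\NCS}{\m{CPS}^\circ}
\newcommand{\PCPS}{\m{PCPS}}
\newcommand{\IS}{\m{I}}
\newcommand{\Cd}{\CC_{\m{d}}}
\newcommand{\from}{\leftarrow}
\newcommand{\fromB}[1]{\mathrel{{}_{#1}{\leftarrow}}}
\newcommand{\fromS}{\mathrel{{}^{*}{\leftarrow}}}
\newcommand{\rto}{\xrightarrow{\epsilon}}
\newcommand{\mto}{\xrightarrow{\circ}}
\newcommand{\mfromB}[1]{\mathrel{{}_{#1}{\xleftarrow{\circ}}}}
\newcommand{\pto}{\xrightarrow{\parallel}}
\newcommand{\pfrom}{\xleftarrow{\parallel}}
\newcommand{\lag}{\rightsquigarrow}

\begin{document}
\pagestyle{plain}

\title{Critical Pair Chains and Closing Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
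\institute{}
\maketitle

\begin{abstract}
Hirokawa and Middeldorp proved that a locally confluent left-linear term
rewrite system is confluent if its critical pair steps terminate relative
to the whole system. We weaken this condition in three ways at once. The
whole system is replaced by a subsystem that joins the critical pairs.
Only three of the eight resulting kinds of critical pair steps are
considered. Finally, we only exclude infinite chains, in which every step
takes place inside a reduct of the result of the previous one. None of the
three kinds can be dropped. Two companion results exempt development
closed critical pairs and admit arbitrary confluent subsystems.
\end{abstract}

\section{Introduction}

Our subject is the confluence of left-linear term rewrite systems (TRSs)
that need not terminate. Joinability of critical pairs does not suffice for
such a system $\RR$. Hirokawa and Middeldorp~\cite{HM09} showed that it
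does suffice if the set $\CPS(\RR)$ of steps that form the critical peaks
terminates relative to $\RR$. Orthogonality and the left-linear case of the
criterion of Knuth and Bendix~\cite{KB70} are special cases.

Subsequent work has made the set of steps smaller. Trivial critical pairs
may be ignored~\cite{HM09,HM11}, and so may development closed
ones~\cite{HM13}. Shintani and Hirokawa~\cite{SH24} proved that a
left-linear TRS $\RR$ with joinable parallel critical pairs is confluent if
$\PCPS(\RR,\DD)$ terminates relative to $\RR$ for some confluent
$\DD \subseteq \RR$. Here $\PCPS(\RR,\DD)$ consists of $s \to t$ and
$s \to u$ for all parallel critical peaks $t \pfrom s \rto u$ such that $t$
and $u$ are not convertible in $\DD$. A second line of
work~\cite{OH14,HNOO19} starts from a \emph{closing} subsystem
$\CC \subseteq \RR$, in which all critical pairs of $\RR$ are joinable.
Then $\RR$ is confluent if $\CC$ is terminating, or if $\CC$ is confluent
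and the set $\Cd$ of its duplicating rules terminates relative to $\RR$.

In all these results relative termination refers to the whole of $\RR$. It
also counts steps that have nothing to do with each other. If $\RR$
contains the rule $\m{rep}(x) \to x : \m{rep}(x)$, for instance, then no
non-empty set of rules terminates relative to $\RR$.

Our main result (Theorem~\ref{main}) removes both restrictions. Let $\CC$
be closing, and let $\PP$ consist of $\CPS(\CC)$ and the inner steps of
those critical peaks in which a rule outside $\CC$ is applied below the
root of a left-hand side of $\CC$. We prove that $\RR$ is confluent unless
there is an infinite \emph{chain}
\[
s_1 \rto_\PP t_1 \to_\CC^* \cdot \unrhd s_2 \rto_\PP t_2 \to_\CC^* \cdot
\unrhd s_3 \rto_\PP \cdots
\]
Already for $\CC = \RR$ this is strictly stronger than the theorem
of~\cite{HM09}.

There are two companion results. For $\CC = \RR$, almost development closed
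critical pairs may be ignored (Theorem~\ref{chains}). This improves the
confluence criteria of~\cite{HM11,HM13}. Moreover, any confluent closing
subsystem $\CC$ will do, provided that the inner steps just mentioned, or
the rules of $\Cd$, terminate relative to $\CC$ (Theorem~\ref{transfer}).
This extends both results on closing subsystems quoted above, and it lets
one check the criterion of~\cite{SH24} on $\CC$ instead of $\RR$.

One would like to go further and only ask that $\CC$ itself satisfies the
criterion of~\cite{HM09}. We show that this is false, and that our choice
of $\PP$ is optimal in a precise sense (Theorem~\ref{optimal}).

Several ideas come from earlier work. Chains are modeled on those of the
dependency pair method~\cite{AG00}. Zankl, Felgenhauer, and
Middeldorp~\cite{ZFM15} label steps by the contracted redex. The removal of
innermost overlaps is due to van Oostrom~\cite{vO97} and is combined with
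labels in~\cite{HNOO19}. The proof of Theorem~\ref{chains} puts these
together. The main theorem needs an additional argument, because the outer
steps of many critical peaks are no longer required to decrease.

Section~\ref{prelim} fixes notation and the form of decreasing diagrams
that we use. Chains are introduced in Section~\ref{sec:chains}, and
Section~\ref{sec:closing} contains the main result.
Section~\ref{sec:limits} gives the counterexamples, and
Section~\ref{conclusion} lists what remains open.

\section{Decreasing Diagrams and Overlaps}
\label{prelim}

We need the following special case of the conversion version of decreasing
diagrams~\cite{vO08}.

\begin{theorem}
\label{dd}
Let $\{ \to_{1,\alpha} \}_{\alpha \in I}$ and
$\{ \to_{2,\alpha} \}_{\alpha \in I}$ be families of relations and let $>$
be a well-founded order on $I$. Write $\Leftrightarrow_{<\alpha}$ for the
union of $\fromB{1,\gamma}$ and $\to_{2,\gamma}$ over all
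$\gamma < \alpha$. If
\[
{\fromB{1,\alpha} \cdot \to_{2,\beta}} \:\subseteq\:
{\Leftrightarrow_{<\alpha}^* \cdot \to_{2,\beta} \cdot \fromB{1,\alpha}
\cdot \Leftrightarrow_{<\beta}^*}
\]
for all $\alpha, \beta \in I$ then the unions of the two families commute.
\qed
\end{theorem}

\begin{corollary}
\label{ddc}
Let $\{ \to_\alpha \}$ be a family of relations indexed by a set of
ordinals. Its union is confluent if for all $\alpha$ and $\beta$
\[
{\fromB{\alpha} \cdot \to_\beta} \:\subseteq\:
{({\to_{\leqslant\alpha}} \cup {\fromB{<\alpha}})^* \cdot \to_\beta \cdot
\fromB{\alpha} \cdot \leftrightarrow_{<\beta}^*}
\]
\end{corollary}
\begin{proof}
Give $\to_\alpha$ the index $(\alpha,1)$ in the first family and the index
$(\alpha,0)$ in the second, leave the other relations empty, and compare
indices lexicographically.
\qed
\end{proof}

For basic notions of term rewriting we refer to~\cite{TeReSe}. TRSs may be
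infinite, and variants of a rule are identified. We write $\rto$ for root
steps and $s \unrhd t$ if $t$ is a subterm of $s$. We say that $\PP/\CC$
terminates if $\to_\CC^* \cdot \to_\PP \cdot \to_\CC^*$ is well-founded.

Let $l_1 \to r_1$ and $l_2 \to r_2$ be variable-disjoint variants of rules
of $\RR$, let $p$ be a function position of $l_2$, and let $\mu$ be a most
general unifier of $l_1$ and $l_2|_p$. Unless $p = \epsilon$ and the two
rules are the same, we obtain the \emph{critical peak}
\[
l_2\mu[r_1\mu]_p \from l_2\mu \rto r_2\mu
\]
Its left step and $l_1 \to r_1$ are called \emph{inner}; its right step and
$l_2 \to r_2$ are called \emph{outer}. The peak is an \emph{overlay} if
$p = \epsilon$. Its two ends form a critical pair. The inner and outer
steps of all critical peaks, read as rules, form the TRS $\CPS(\RR)$.

From now on all TRSs are left-linear. A \emph{redex occurrence} in $s$ is a
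position $p$ together with a rule $l \to r$ such that $s|_p$, its
\emph{redex}, is an instance of $l$. It \emph{covers} the positions $pq$
with $q$ a function position of $l$. Two occurrences \emph{overlap} if they
cover a common position. If two distinct occurrences overlap and the upper
one is at $p$ then their contractions in $s|_p$ form an instance of a
critical peak. The source of that peak is linear, and its function
positions correspond to the positions covered by the two occurrences.

Contracting a set $\Phi$ of pairwise non-overlapping occurrences yields a
\emph{multistep} $s \mto t$. It is a \emph{parallel step} if the members of
$\Phi$ are at parallel positions. We have
${\to} \subseteq {\mto} \subseteq {\to^*}$. The following facts about
residuals are standard~\cite{TeReSe}. A multistep may be carried out by
contracting one of its members and then the residuals of the others. If no
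member of $\Phi$ overlaps a member of $\Psi$ then the peak formed by $\Phi$
and $\Psi$ is closed by contracting the residuals on both sides, and the
residuals are parallel if $\Phi$ and $\Psi$ are. The redex of a residual is
a reduct of the original redex.

\section{Confluence via Chains}
\label{sec:chains}

In this section we replace relative termination by the absence of infinite
chains. Subsystems are postponed to the next section.

\begin{definition}
Let $\PP$ and $\CC$ be TRSs. A \emph{$(\PP,\CC)$-chain} is a sequence of
steps $s_i \rto_\PP t_i$ such that $t_i \to_\CC^* \cdot \unrhd s_{i+1}$ for
consecutive steps. A \emph{rank function} for $(\PP,\CC)$ is a mapping
$\rho$ from terms to ordinals such that $\rho(s) \geqslant \rho(t)$ if
$s \to_\CC t$ or $s \unrhd t$, and $\rho(s) > \rho(t)$ if $s \rto_\PP t$.
\end{definition}

\begin{lemma}
\label{rank}
There is no infinite $(\PP,\CC)$-chain if and only if $(\PP,\CC)$ has a
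rank function. Both conditions hold if $\PP/\CC$ terminates.
\end{lemma}
\begin{proof}
A rank function clearly excludes infinite chains. Conversely, write
$s \succ t$ if $s \to_\CC^* \cdot \unrhd \cdot \rto_\PP t$. Without
infinite chains $\succ$ is well-founded, and we put
$\rho(s) = \sup \{ \rho(t)+1 \mid s \succ t \}$. If $s \to_\CC s'$ or
$s \unrhd s'$ then $s' \succ t$ implies $s \succ t$. So $\rho$ is a rank
function. Finally, an infinite chain with $t_i \to_\CC^* K_i[s_{i+1}]$
gives the infinite $\PP/\CC$-sequence
$s_1, K_1[s_2], K_1[K_2[s_3]], \dots$
\qed
\end{proof}

A rank function is provided, for example, by a weakly monotone
interpretation in $\mathbb{N}$ in which every function is at least as large
as each of its arguments, the rules of $\CC$ decrease weakly, and those of
$\PP$ decrease strictly. Strict monotonicity is not needed, so maxima may
be used.

Following~\cite{vO97}, we call a critical peak $t \from s \rto u$
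\emph{closed} if $t \mto u$, or if it is an overlay and
$t \mto \cdot \fromS u$. The inner and outer steps of the critical peaks
that are not closed form the subset $\NCS(\RR)$ of $\CPS(\RR)$.

\begin{theorem}
\label{chains}
A locally confluent left-linear TRS $\RR$ is confluent if there is no
infinite $(\NCS(\RR),\RR)$-chain.
\end{theorem}
\begin{proof}
Fix a rank function. We label a step by the rank of its redex, and we write
$s \mto_\alpha t$ if all redexes of the multistep have rank at most
$\alpha$. Labels do not depend on the context, and all steps in a rewrite
sequence from a term of rank $\alpha$ have labels at most $\alpha$. By
Corollary~\ref{ddc}, applied to the relations $\mto_\alpha$, it suffices to
show that $t \mfromB{\alpha} s \mto_\beta u$ implies
\begin{equation}
\label{shape}
t \mathrel{({\to_{\leqslant\alpha}} \cup {\fromB{<\alpha}})^*} \cdot
\mto_\beta \cdot \mfromB{\alpha} \cdot \leftrightarrow_{<\beta}^* u
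\end{equation}
Let $\Phi$ and $\Psi$ be the sets contracted in $s \mto t$ and $s \mto u$.
We use induction on the number of positions covered by both. If there are
none, we contract residuals. Their ranks do not exceed those of the
original redexes.

Otherwise choose overlapping $\phi \in \Phi$ and $\psi \in \Psi$, at
positions $p$ and $q$, such that $\max(|p|,|q|)$ is maximal. First suppose
$p \leqslant q$. We have $s = K[s_0\sigma]$ with the hole at $p$, for a
critical peak $t_0 \from s_0 \rto u_0$ whose inner step corresponds to
$\psi$ and whose outer step corresponds to $\phi$. If $\phi = \psi$, we let
$s_0 \to t_0 = u_0$ be their rule and regard this peak as closed.

No other member of $\Phi$ overlaps $\psi$. Indeed, a member strictly below
$q$ would contradict maximality, and any other would cover $q$, as $\phi$
does. So the other members of $\Phi$ lie in $K$ or in $\sigma$. Hence
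$t = K'[u_0\tau,\dots,u_0\tau]$, where $K'$ (with any number of holes) and
$\tau$ result from contracting them. We choose a multistep $t_0 \mto v_0$,
with set of occurrences $\Theta$, and put $t' = K'[v_0\tau,\dots,v_0\tau]$.
\begin{itemize}
\item
If the peak is closed, we choose $\Theta$ such that $u_0 \to^* v_0$, with
$u_0 = v_0$ unless $p = q$. Since $u_0\tau$ is a reduct of $s_0\sigma$, it
has rank at most $\alpha$. So $t \to_{\leqslant\alpha}^* t'$, and $t = t'$
unless $p = q$.
\item
If the peak is not closed, we take $\Theta = \varnothing$ and $v_0 = t_0$.
Both its steps are in $\NCS(\RR)$, so $t_0\sigma$ and $u_0\sigma$ have rank
less than $\alpha$. The same holds for their reducts $t_0\tau$ and
$u_0\tau$, which are joinable. So $t \leftrightarrow_{<\alpha}^* t'$.
\end{itemize}
Contracting $\psi$ in $s$ gives $s_1 = K[t_0\sigma]$. Let $\Psi_1$ consist
of the residuals of $\Psi$. Let $\Phi_1$ consist of the members of $\Phi$
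in $K$, the instance of $\Theta$ at $p$, and the copies of the members of
$\Phi$ in $\sigma$. Every redex of $\Phi_1$ is a subterm of a reduct of a
redex of $\Phi$. Thus $\Phi_1$ and $\Psi_1$ form a peak
$t' \mfromB{\alpha} s_1 \mto_\beta u$.

We count the positions covered by both. Outside the subterm at $q$, the set
$\Psi_1$ covers the same positions as $\Psi$, and $\Phi_1$ covers only
positions covered by $\Phi$, because the function positions of $t_0$ in
this part were covered by $\phi$. Inside the subterm at $q$, the members of
$\Psi_1$ are copies of members of $\Psi$ strictly below $q$. By maximality
those overlap no member of $\Phi$. So they lie in $\sigma$, and their
copies overlap no member of $\Phi_1$. As $q$ was covered by both $\Phi$ and
$\Psi$, the number has decreased. The induction hypothesis gives
\eqref{shape} for $t'$ and $u$, and hence for $t$ and $u$.

If $q < p$, we exchange the roles of $\Phi$ and $\Psi$. The peak is not an
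overlay, so the construction replaces $u$ by a term $u'$ with
$u' \leftrightarrow_{<\beta}^* u$. Again \eqref{shape} follows from the
induction hypothesis.
\qed
\end{proof}

\begin{example}
\label{assoc}
Let $\RR$ consist of the rules
\begin{align*}
(x \ast y) \ast z &\to x \ast \m{hd}(\m{rep}(y \ast z)) &
\m{rep}(x) &\to x : \m{rep}(x) &
\m{hd}(x : y) &\to x
\end{align*}
Its only critical peak is
\[
(w \ast \m{hd}(\m{rep}(x \ast y))) \ast z \from ((w \ast x) \ast y) \ast z
\rto (w \ast x) \ast \m{hd}(\m{rep}(y \ast z))
\]
Both ends rewrite to $w \ast (x \ast (y \ast z))$. Interpret $x \ast y$ as
$2x+y+1$, $x : y$ as $\max(x,y)$, and $\m{hd}$ and $\m{rep}$ as the
identity. All rules decrease weakly, and both steps of the peak decrease
strictly. So $\RR$ is confluent by Theorem~\ref{chains}.

The peak is not closed, and because of the second rule no non-empty set of
steps terminates relative to $\RR$. Hence the criteria
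of~\cite{HM09,HM11,HM13} fail. All three rules are needed to join the
critical pair. Hence the criteria based on subsystems that were quoted in
the introduction can only be used with the subsystem $\RR$, which is
non-terminating and whose confluence is in question.
\end{example}

\section{Confluence via Closing Subsystems}
\label{sec:closing}

Throughout this section $\RR$ is a left-linear TRS and $\CC \subseteq \RR$
is \emph{closing}, that is, every critical pair of $\RR$ is joinable in
$\CC$.

\begin{definition}
The TRS $\IS(\RR,\CC)$ consists of the inner steps of those critical peaks
of $\RR$ that are not overlays, whose inner rule is in $\RR \setminus \CC$,
and whose outer rule is in $\CC$.
\end{definition}

We abbreviate $\IS(\RR,\CC)$ to $\IS$ and $\leftrightarrow_\CC^*$ to
$\sim$, and we write $[s]$ for the $\sim$-class of $s$. In this section
$\pto$ denotes parallel steps of $\RR \setminus \CC$. Since $\CC$ is
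closing, contracting either of two overlapping redex occurrences gives
results that are related by $\sim$. Let
\[
N(s) = \{ [t] \mid s \pto t \}
\]
This set contains $[s]$. It is finite, because all contractions at a given
position give the same class. We write $s \sqsubseteq u$ if
$s \to_\CC^* u$ and $N(s) \subseteq N(u)$. This is a preorder. A set of
terms is called \emph{directed} if any two of its members that are related
by $\sim$ have a common upper bound with respect to $\sqsubseteq$. If the
set is closed under $\to_\CC$, the same then holds for any finite number of
members of one class.

The next example shows that a $\CC$-step may remove a class from $N(s)$.
This is the difficulty that we have to overcome.

\begin{example}
\label{hide}
Let $\RR$ consist of the rules
\begin{align*}
1\colon \m{f}(\m{a},\m{a}) &\to \m{c} &
2\colon \m{c} &\to \m{f}(\m{b},\m{a}) &
3\colon \m{f}(x,\m{b}) &\to \m{f}(\m{b},x) \\
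4\colon \m{a} &\to \m{b} &
5\colon \m{f}(\m{b},x) &\to \m{f}(x,x)
\end{align*}
The non-trivial critical pairs are $(\m{f}(\m{b},\m{a}),\m{c})$ and
$(\m{f}(\m{a},\m{b}),\m{c})$, so $\CC = \{ 1, 2, 3 \}$ is closing. The set
$\IS$ consists of $\m{f}(\m{a},\m{a}) \to \m{f}(\m{b},\m{a})$ and
$\m{f}(\m{a},\m{a}) \to \m{f}(\m{a},\m{b})$. The class of
$\m{f}(\m{b},\m{b})$ belongs to $N(\m{f}(\m{a},\m{a}))$ but not to
$N(\m{c})$.
\end{example}

\begin{lemma}
\label{step}
Suppose $Y \in N(s)$ and $s \to_\CC u$ at position $q$. Then $Y \in N(u)$,
or there is a term $z$ such that $s|_q \rto_\IS z$, $z \sim u|_q$, and
$Y \in N(s[z]_q)$.
\end{lemma}
\begin{proof}
Let $s \pto t \in Y$ contract the set $\Phi$, and let $\psi$ be the
occurrence contracted in $s \to_\CC u$. There are three cases.
\begin{enumerate}
\item
If no member of $\Phi$ overlaps $\psi$ then contracting residuals gives
$u \pto t'$ with $t \to_\CC^* t'$. So $Y \in N(u)$.
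\item
If a member at a position $p \leqslant q$ overlaps $\psi$ then
$t|_p \sim u|_p$. The other members are parallel to $p$, and contracting
them gives $u \pto t[u|_p]_p \sim t$. So $Y \in N(u)$.
\item
Otherwise a member strictly below $q$ overlaps $\psi$. Contracting it gives
$s[z]_q$ with $s|_q \rto_\IS z$ and $z \sim u|_q$. The other members give
$s[z]_q \pto t$.
\qed
\end{enumerate}
\end{proof}

\begin{lemma}
\label{context}
If $s \sqsubseteq u$ then $K[s] \sqsubseteq K[u]$ for every context $K$.
\end{lemma}
\begin{proof}
Let $K[s] \pto t$ contract $\Phi$. If no member of $\Phi$ is strictly above
the hole then $t = K'[t_1]$ with $s \pto t_1$. There is a step
$u \pto t_2 \sim t_1$, and thus $K[u] \pto K'[t_2] \sim t$. If some member
is strictly above the hole then none is at or below it. We follow the proof
of Lemma~\ref{step} along $K[s] \to_\CC^* K[u]$. Cases~1 and~2 introduce no
member at or below the hole, so case~3 never arises. Hence
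$[t] \in N(K[u])$.
\qed
\end{proof}

\begin{lemma}
\label{directed}
If the set of all terms is directed then $\RR$ is confluent.
\end{lemma}
\begin{proof}
For classes $X$ and $Y$ write $X \Rightarrow Y$ if $Y \in N(s)$ for some
$s \in X$. This relation is reflexive, and it may be applied to all
arguments of a function symbol simultaneously. We show by induction on $s$
that $t \pfrom s \pto u$ implies $[t] \Rightarrow Z \Leftarrow [u]$ for
some $Z$. If neither step contracts a redex at the root, we apply the
induction hypothesis to the arguments of $s$, if any. So assume
$s \rto t$. If no member of the other step overlaps this redex, we contract
residuals. Otherwise we contract an overlapping member and obtain $s_1$
with $t \sim s_1 \pto u$. Then $Z = [u]$ will do.

By directedness, any two steps $X \Rightarrow Y$ and $X \Rightarrow Y'$ are
witnessed by a single term of $X$. So $\Rightarrow$ has the diamond
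property. Directedness also shows that $[s] \Rightarrow Y$ implies
$s \to_\CC^* \cdot \pto t$ for some $t \in Y$. Now let $t$ and $u$ be
$\RR$-reducts of one term. Then $[t] \Rightarrow^* W$ and
$[u] \Rightarrow^* W$ for some $W$. Hence $t$ and $u$ have $\RR$-reducts in
$W$, and these have a common $\CC$-reduct by directedness.
\qed
\end{proof}

Before the main result we treat the easier situation in which relative
termination is available. Here it does not matter why $\CC$ is confluent.
Recall that $\Cd$ is the set of duplicating rules of $\CC$.

\begin{theorem}
\label{transfer}
Let $\CC$ be a confluent closing subsystem of a left-linear TRS $\RR$. If
$\IS(\RR,\CC)/\CC$ or $\Cd/\CC$ terminates then $\RR$ is confluent.
\end{theorem}
\begin{proof}
We show that for every step $X \Rightarrow Y$ there is a term $s_Y \in X$
such that $Y \in N(u)$ for all $\CC$-reducts $u$ of $s_Y$. This implies
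directedness: an upper bound of $s, s' \in X$ is any common $\CC$-reduct of
$s$, $s'$, and the finitely many $s_Y$ with $Y \in N(s) \cup N(s')$. Then
Lemma~\ref{directed} applies.

Suppose $\IS/\CC$ terminates. Among the terms $s \in X$ with $Y \in N(s)$,
let $s_Y$ be minimal with respect to $\to_{\IS/\CC}$. If $Y$ were lost along
a $\CC$-sequence from $s_Y$ then Lemma~\ref{step} would give
$s_Y \to_\CC^* \cdot \to_\IS s'$ with $s' \in X$ and $Y \in N(s')$. This
contradicts minimality.

Suppose $\Cd/\CC$ terminates, and consider the steps $s \pto t$ with
$s \in X$ and $t \in Y$. Let $t_0$ be minimal among their targets with
respect to $\to_{\Cd/\CC}$. Among the steps with $t_0 \to_\CC^* t$, call
those \emph{least} that contract the fewest occurrences. Let $s \pto t$ be
least, contracting $\Phi$, and let $s \to_\CC u$ contract $\psi$. No member
of $\Phi$ overlaps $\psi$, for contracting it would give $s' \in X$ and a
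step $s' \pto t$ with fewer occurrences. So the residuals $\Phi'$ give
$u \pto t'$ with $t \to_\CC^* t'$. If $|\Phi'| > |\Phi|$ then $\psi$ uses a
duplicating rule and lies above a member of $\Phi$, hence below none. In
that case $t \to_{\Cd} t'$, which contradicts the choice of $t_0$. Thus
$u \pto t'$ is least again, and the source of any least step serves as
$s_Y$.
\qed
\end{proof}

Termination of $\Cd/\CC$ follows both from termination of $\Cd/\RR$ and
from termination of $\CC$. So Theorem~\ref{transfer} contains
\cite[Theorem~3]{HNOO19} and the result on terminating closing subsystems.
Together with Theorem~\ref{chains} and the criterion of~\cite{SH24} stated
in the introduction, it also yields the following.

\begin{corollary}
\label{relative}
Let $\CC$ be a closing subsystem of a left-linear TRS $\RR$ such that
$\IS(\RR,\CC)/\CC$ terminates. Then $\RR$ is confluent if
\begin{enumerate}
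\item
$\NCS(\CC)/\CC$ terminates, or
\item
the parallel critical pairs of $\CC$ are joinable in $\CC$ and
$\PCPS(\CC,\DD)/\CC$ terminates for some confluent $\DD \subseteq \CC$.
\qed
\end{enumerate}
\end{corollary}

For $\CC = \RR$ the set $\IS$ is empty, and we recover the criteria
of~\cite{HM13} and~\cite{SH24}.

We now come to the main result. Under its hypothesis the terms $s_Y$ of the
preceding proof need not exist, because a rule like the one for $\m{rep}$
can produce the situation of Example~\ref{hide} over and over. Instead we
show that a lost class can be recovered by rewriting subterms to terms of
smaller rank.

\begin{theorem}
\label{main}
Let $\CC$ be a closing subsystem of a left-linear TRS $\RR$. If there is no
infinite $(\CPS(\CC) \cup \IS(\RR,\CC),\,\CC)$-chain then $\RR$ is
confluent.
\end{theorem}
\begin{proof}
The TRS $\CC$ is locally confluent, and hence confluent by
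Theorem~\ref{chains}. Let $\rho$ be a rank function for
$(\CPS(\CC) \cup \IS, \CC)$. By Lemma~\ref{directed} it suffices to show
that for every ordinal $\beta$ the terms of rank at most $\beta$ form a
directed set. We use induction on $\beta$.

Call a term \emph{small} if its rank is less than $\beta$. Subterms and
$\CC$-reducts of small terms are small, and by the induction hypothesis the
small terms form a directed set. Write $v \lag w$ if
\[
v = K[v_1,\dots,v_n] \qquad\text{and}\qquad w = K[w_1,\dots,w_n]
\]
for some $n \geqslant 0$, where each $w_i$ is a small $\CC$-reduct of
$v_i$. This relation is reflexive, is contained in $\to_\CC^*$, and may be
applied to several parallel subterms simultaneously.

\medskip\noindent
\emph{Claim 1. If $\rho(s) \leqslant \beta$, $s \to_\CC^* v$, and
$Y \in N(s)$ then $v \lag w$ for some $w$ with $Y \in N(w)$.}

\smallskip\noindent
For $v = s$ take $w = s$. For the induction step, suppose
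$\rho(v) \leqslant \beta$, $v \lag w$ with context $K$, and $Y \in N(w)$.
Let $v \to_\CC v'$ apply the rule $l \to r$ at position $p$. We need a term
$w'$ with $v' \lag w'$ and $Y \in N(w')$.

It is enough to find a position $q \leqslant p$ of $K$, possibly a hole,
and a term $z$ such that
\begin{equation}
\label{escape}
\text{$z$ is small,} \qquad z \sim v|_q, \qquad Y \in N(w[z]_q)
\end{equation}
Indeed, $z$ and $v'|_q$ then have a common $\CC$-reduct, which is small.
Let $z'$ be an upper bound of $z$ and this reduct, and put $w' = w[z']_q$.
Then $v' \lag w'$ with the context $K[\Box]_q$, and $Y \in N(w')$ by
Lemma~\ref{context}.

If $p$ is at or below a hole $q$ of $K$ then \eqref{escape} holds for
$z = w|_q$. Otherwise $p$ is a position of $K$ that is not a hole. Then
$v|_p = l\sigma$ rewrites to $w|_p$ by $\CC$-steps strictly below the root.
We distinguish two cases.
\begin{itemize}
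\item
Suppose one of these steps takes place at a function position of $l$. Up to
the first such step the term remains an instance of $l$, because $l$ is
linear. So that step is an instance of the inner step of a critical peak of
$\CC$, and it strictly decreases the rank. Hence $w|_p$ is small, and
\eqref{escape} holds for $q = p$ and $z = w|_p$.
\item
Otherwise $w|_p = l\tau$ with $x\sigma \to_\CC^* x\tau$ for every variable
$x$ of $l$. We even have $x\sigma \lag x\tau$. This is clear if the
position of $x\sigma$ in $v$ is a position of $K$. If it is not, it lies
below a hole, so $x\tau$ is a subterm of some $w_i$ and thus small. It
follows that $v' = v[r\sigma]_p \lag w[r\tau]_p$. We apply Lemma~\ref{step}
to the step $w \to_\CC w[r\tau]_p$. If $Y \in N(w[r\tau]_p)$, we take
$w' = w[r\tau]_p$. If not, there is a term $z$ with $l\tau \rto_\IS z$,
$z \sim r\tau$, and $Y \in N(w[z]_p)$. Since
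$\rho(z) < \rho(l\tau) \leqslant \beta$, condition \eqref{escape} holds for
$q = p$.
\end{itemize}
This proves Claim~1. Call a term \emph{low} if it has rank at most $\beta$
and has a small $\CC$-reduct. By confluence of $\CC$, the $\CC$-reducts of
low terms are low.

\medskip\noindent
\emph{Claim 2. The low terms form a directed set.}

\smallskip\noindent
Let $s$ be low, with small reduct $v$. For each $Y \in N(s)$, Claim~1 gives
a reduct $w_Y$ of $v$ with $Y \in N(w_Y)$. These finitely many terms are
small, so they have a small upper bound $z$, and $s \sqsubseteq z$. Thus
every low term is below a small one, and the claim follows from the
directedness of the small terms.

\medskip\noindent
\emph{Claim 3. If $\rho(s) \leqslant \beta$ and $s \to_\CC^* v$ then $s$
and $v$ have a common upper bound.}

\smallskip\noindent
Write $v = K[v_1,\dots,v_n]$, where $v_1,\dots,v_n$ are the outermost low
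subterms. For each $Y \in N(s)$, Claim~1 gives $w_Y$ with $v \lag w_Y$ and
$Y \in N(w_Y)$. The subterms replaced in $v \lag w_Y$ are low. Hence
$w_Y = K[w_{Y,1},\dots,w_{Y,n}]$ with $v_i \to_\CC^* w_{Y,i}$. By Claim~2,
for each $i$ the term $v_i$ and the terms $w_{Y,i}$ have a common upper
bound $z_i$. By Lemma~\ref{context}, $z = K[z_1,\dots,z_n]$ is an upper
bound of $v$ and of all $w_Y$. So $N(s) \subseteq N(z)$, and thus
$s \sqsubseteq z$.

\medskip
Finally, let $s \sim s'$ both have rank at most $\beta$, and let $v$ be a
common $\CC$-reduct. Claim~3 gives an upper bound $z$ of $s$ and $v$. Since
$s' \to_\CC^* z$, Claim~3 also gives an upper bound of $s'$ and $z$. This
is an upper bound of $s$ and $s'$.
\qed
\end{proof}

\begin{example}
For the TRS $\RR$ of Example~\ref{hide} the set $\CPS(\CC)$ is empty, and
no $\CC$-reduct of a right-hand side of $\IS$ contains
$\m{f}(\m{a},\m{a})$. So $\RR$ is confluent by Theorem~\ref{main}.
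Theorem~\ref{chains} does not apply, because the step
$\m{f}(\m{a},\m{a}) \to \m{f}(\m{b},\m{a})$ is in $\NCS(\RR)$ and is undone
by rule~5.

Now add the three rules of Example~\ref{assoc} to both $\RR$ and $\CC$.
Then neither $\IS/\CC$ nor $\Cd/\CC$ terminates, but Theorem~\ref{main}
still applies. An $\IS$-step ends a chain as before. Infinite chains
without $\IS$-steps are excluded by the interpretation of
Example~\ref{assoc}, extended by interpreting $\m{f}$ as $\max$ and the
constants as $0$.
\end{example}

\begin{remark}
In Theorems~\ref{transfer} and~\ref{main} it suffices to keep those steps
of $\IS$ whose overlap is part of a parallel critical peak
$t_0 \pfrom s_0 \rto_\CC u_0$ with $t_0 \not\sim u_0$. The set $\IS$ is
used only through case~3 of Lemma~\ref{step}. There the members of $\Phi$
that overlap $\psi$ determine a parallel critical peak with
$s|_q = s_0\sigma$, $u|_q = u_0\sigma$, $t|_q = t_0\tau$, and
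$\sigma \pto \tau$ \cite[Section~3]{SH24}. If $t_0 \sim u_0$ then
$u|_q \pto u_0\tau \sim t|_q$, and so $Y \in N(u)$. With this refinement
Theorem~\ref{transfer} also contains the result of~\cite{SH24} that $\RR$
is confluent if its parallel critical pairs are convertible in a confluent
subsystem.
\end{remark}

\section{Optimality}
\label{sec:limits}

An example of van Oostrom, reported in~\cite{HM09}, shows that a TRS with a
confluent closing subsystem $\CC$ need not be confluent. In that example
$\CPS(\CC)/\CC$ does not terminate. It is natural to conjecture that
termination of $\CPS(\CC)/\CC$ is enough, that is, that $\IS$ can be dropped
from Theorem~\ref{main}. The conjecture is true if $\CC = \RR$ and also if
$\CC$ terminates, and it would unify these two known results. The following
example refutes it.

\begin{example}
\label{por}
Let $\CC$ consist of the rules
\begin{align*}
1\colon \m{f}(\m{a},\m{a},\m{a}) &\to \m{c} &
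4\colon \m{f}(\m{b},y,z) &\to \m{g}(\m{f}(y,y,y),\m{f}(z,z,z)) \\
2\colon \m{f}(\m{a},\m{b},z) &\to \m{f}(\m{b},\m{b},z) &
5\colon \m{g}(\m{c},y) &\to \m{c} \\
3\colon \m{f}(\m{a},y,\m{b}) &\to \m{f}(\m{b},y,\m{b}) &
6\colon \m{g}(x,\m{c}) &\to \m{c}
\end{align*}
and let $\RR = \CC \cup \{ \m{a} \to \m{b} \}$. The critical peaks of $\CC$
have the sources $\m{f}(\m{a},\m{b},\m{b})$ and $\m{g}(\m{c},\m{c})$, and
their critical pairs are trivial. The overlaps of $\m{a} \to \m{b}$ with
rules~2 and~3 also give trivial pairs. Its three overlaps with rule~1 are
joined in $\CC$ as follows, where $A = \m{f}(\m{a},\m{a},\m{a})$ and
$B = \m{f}(\m{b},\m{b},\m{b})$:
\begin{align*}
\m{f}(\m{b},\m{a},\m{a}) &\to \m{g}(A,A) \to^* \m{c} \\
\m{f}(\m{a},\m{b},\m{a}) \to \m{f}(\m{b},\m{b},\m{a})
&\to \m{g}(B,A) \to^* \m{c} \\
\m{f}(\m{a},\m{a},\m{b}) \to \m{f}(\m{b},\m{a},\m{b})
&\to \m{g}(A,B) \to^* \m{c}
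\end{align*}
So $\CC$ is closing. However, $\RR$ is not confluent. The term $A$ rewrites
to the normal form $\m{c}$ and also to $B$, and all reducts of $B$ are built
from $\m{g}$ and $B$.

Let $\PP$ consist of rules 1, 2, 3 and $\m{g}(\m{c},\m{c}) \to \m{c}$.
Every critical pair step of $\RR$ outside $\IS$ is an instance of a rule of
$\PP$. We show that $\PP/\CC$ terminates. Define weights $\theta(t)$ and
$\delta(t)$ in $\mathbb{N}$ as follows. Let $\delta(\m{a}) = 2$, and
$\delta(t) = 3\theta(t)$ for $t \neq \m{a}$. Let $\theta$ be $0$ on
$\m{a}$, $\m{b}$, and variables, let $\theta(\m{c}) = 1$, let
$\theta(\m{g}(s,t)) = \theta(s) + \theta(t)$, and let
\[
\theta(\m{f}(s,t,u)) =
\begin{cases}
2 & \text{if $s = t = u = \m{a}$} \\
\delta(t) + \delta(u) + 1 &
\text{if $s = \m{a}$ and $(t,u) \neq (\m{a},\m{a})$} \\
\delta(t) + \delta(u) & \text{if $s = \m{b}$} \\
\theta(s) + \theta(t) + \theta(u) & \text{otherwise}
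\end{cases}
\]
Then $\theta(\m{f}(t,t,t)) = \delta(t)$ for every $t$. So a root step with
rule~4 preserves $\theta$, root steps with rules~5 and~6 do not increase
it, and root steps with $\PP$ strictly decrease it. Neither side of a
$\CC$-step is $\m{a}$ or $\m{b}$. Hence a $\CC$-step in an argument does
not change which clause applies, and the weight of the term is a strictly
increasing function of the weight of that argument. Thus no $\CC$-step
increases $\theta$, and every $\PP$-step decreases it.
\end{example}

We can now say exactly which steps are needed. Given $\CC \subseteq \RR$, a
critical pair step is of one of eight \emph{kinds}. These record whether
the step is inner or outer, whether the inner rule of its peak is in $\CC$,
and whether the outer rule is. For a set $\Sigma$ of kinds let $\PP_\Sigma$
be the set of critical pair steps of these kinds.

\begin{theorem}
\label{optimal}
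The following conditions on $\Sigma$ are equivalent.
\begin{enumerate}
\item
$\Sigma$ includes the inner and the outer steps of peaks with both rules in
$\CC$, and the inner steps of peaks with only the outer rule in $\CC$.
\item
Every left-linear TRS with a closing subsystem $\CC$ that has no infinite
$(\PP_\Sigma,\CC)$-chain is confluent.
\item
Every finite left-linear TRS with a closing subsystem $\CC$ such that
$\PP_\Sigma/\CC$ terminates is confluent.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition implies the second by Theorem~\ref{main}, and the
second implies the third by Lemma~\ref{rank}. Suppose the first condition
fails. If $\Sigma$ lacks the last of the three kinds, Example~\ref{por}
refutes the third condition. For the other two kinds we take $\CC = \RR$
and use known examples (cf.~\cite{HM09,HM11}). Both
\begin{align*}
\RR_1 &= \{ \m{f}(\m{a}) \to \m{c},\ \m{f}(\m{b}) \to \m{d},\
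\m{a} \to \m{b},\ \m{b} \to \m{a} \} \\
\RR_2 &= \{ \m{f}(\m{a}) \to \m{f}(\m{b}),\ \m{f}(\m{b}) \to \m{f}(\m{a}),\
\m{a} \to \m{c},\ \m{b} \to \m{d} \}
\end{align*}
are locally confluent, and in both $\m{f}(\m{a})$ has two normal forms. The
outer steps of $\RR_1$ terminate relative to $\RR_1$, as one sees by
counting the symbols $\m{f}$. The inner steps of $\RR_2$ terminate relative
to $\RR_2$, as one sees by counting the symbols $\m{a}$ and $\m{b}$.
\qed
\end{proof}

Our last example shows that Theorems~\ref{transfer} and~\ref{main} cannot
be merged. If $\CC$ is only known to be confluent then relative termination
cannot be replaced by the absence of infinite chains.

\begin{example}
Let $\CC$ consist of rules 1, 2, 3 of Example~\ref{hide} together with
\begin{align*}
\m{g}(\m{f}(\m{b},x)) &\to \m{g}(\m{f}(x,x)) &
\m{g}(\m{c}) &\to \m{d}
\end{align*}
Adding the rules $\m{g}(\m{f}(\m{b},\m{a})) \to \m{d}$ and
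$\m{g}(\m{f}(\m{a},\m{a})) \to \m{d}$ does not change $\to_\CC^*$ and makes
all critical peaks closed. So $\CC$ is confluent by Theorem~\ref{chains}.
It is closing for $\RR = \CC \cup \{ \m{a} \to \m{b} \}$. The set $\IS$ is
the one of Example~\ref{hide}, and there is no $(\IS,\CC)$-chain of length
two. Yet $\m{g}(\m{f}(\m{a},\m{a}))$ rewrites both to $\m{d}$ and to
$\m{g}(\m{f}(\m{b},\m{b}))$, and the latter rewrites only to itself.

The same TRS shows that the criterion of~\cite{SH24} has no chain version.
All parallel critical pairs of $\RR$ are joinable, the set
$\PCPS(\RR,\CC)$ consists of $\m{f}(\m{a},\m{a}) \to \m{c}$ and
$\m{f}(\m{a},\m{a}) \to \m{f}(\m{b},\m{b})$, and there is no
$(\PCPS(\RR,\CC),\RR)$-chain of length two.
\end{example}

\section{Conclusion}
\label{conclusion}

We have shown that the termination condition in the criterion of Hirokawa
and Middeldorp needs to mention only a closing subsystem, only chains, and
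only three kinds of critical pair steps, and that each of the three kinds
is necessary. The criteria have not been implemented, and we make no claim
that they subsume rule labeling or hot-decreasingness~\cite{ZFM15,HNOO19}.

Two questions remain open. We do not know whether $\CPS(\CC)$ can be
replaced by $\NCS(\CC)$ in Theorem~\ref{main}. This is possible if
$\CC = \RR$ (Theorem~\ref{chains}) and under relative termination
(Corollary~\ref{relative}). We also do not know whether a left-linear TRS
with an \emph{orthogonal} closing subsystem is always confluent. The
subsystem in Example~\ref{por} is only weakly orthogonal.

\end{document}
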